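\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\kk{\Bbbk}
\def\DD{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The sharp rank bound for hypergeometric systems]
{Sector partitions and the sharp rank bound\\ for $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a $d\times n$ integer matrix $A$ whose columns generate $\ZZ^d$, and
a parameter $\beta\in\CC^d$. We prove that for $d\ge3$ the holonomic rank
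of the $A$-hypergeometric system with parameter $\beta$ is less than
$\binom{d-1}{\lfloor(d-1)/2\rfloor}$ times the normalized volume of $A$,
and that no smaller constant works. For homogeneous matrices of large
volume the optimal constant is $\binom{d-2}{\lfloor(d-2)/2\rfloor}$.
The proof cuts the semigroup generated by $A$ into finitely many
polyhedral sectors, each accounting for at most one solution, and applies
Sperner's theorem to the sectors that contribute.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The $A$-hypergeometric systems of Gelfand, Graev, Kapranov, and Zelevinsky
carry the classical hypergeometric equations into several variables. The
first question about such a system is how many independent solutions it
has. For most parameters the answer is the volume of a lattice polytope.
At special parameters, however, holes in the underlying affine semigroup
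create extra solutions. Saito, Sturmfels, and Takayama showed that in the
homogeneous case the number of solutions exceeds the volume by a factor of
at most $4^d$, where $d$ is the dimension of the semigroup
\cite[Section~4.1]{SST}. The problem of finding the best possible factor
has been studied since then \cite{MW,Fer,BF}, with an exponential gap
between the bound and the examples. This paper determines that factor.

Let $A$ be an integer matrix whose columns $a_1,\dots,a_n$ generate
$\ZZ^d$ as a group. Write $Q=\NN A$ for the semigroup they generate and
$P=\conv(0,a_1,\dots,a_n)$. The \textbf{volume} $\vol(A)$ is $d!$ times
the Euclidean volume of $P$. Let $D$ be the Weyl algebra over $\CC$ in
$x_1,\dots,x_n,\partial_1,\dots,\partial_n$. For $\beta\in\CC^d$, the
\textbf{$A$-hypergeometric system} $M_A(\beta)$ is the quotient of $D$ by
the left ideal generated by
\[
\partial^u-\partial^v\quad(u,v\in\NN^n,\ Au=Av)
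\qquad\text{and}\qquad
\sum_{j=1}^n\ell(a_j)x_j\partial_j-\ell(\beta),
\]
where $\ell$ runs over the linear functionals on $\CC^d$. Its
\textbf{rank} is the dimension over $\CC(x)$ of
$\CC(x)\otimes_{\CC[x]}M_A(\beta)$. This is the number of linearly
independent holomorphic solutions near a generic point. Set
\[
B_e=\binom{e}{\lfloor e/2\rfloor},\qquad\text{so that}\qquad
B_0,B_1,B_2,\ldots=1,1,2,3,6,10,20,\ldots.
\]

\begin{thm}\label{t:main}
Fix $d\ge3$. Every matrix $A$ with $d$ rows and every $\beta\in\CC^d$
satisfy
\[
\rank M_A(\beta)<B_{d-1}\vol(A).
\]
The supremum of $\rank M_A(\beta)/\vol(A)$ equals $B_{d-1}$, even if $A$
is required to have nonnegative entries and $2d$ columns.
\end{thm}

The optimal factor therefore has order $2^d/\sqrt d$. The matrix $A$ is
\textbf{homogeneous} if some linear functional takes the value $1$ on
every column. In that case one dimension is lost, up to a term of lower
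order in the volume.

\begin{thm}\label{t:homog}
Fix $d\ge2$. If $A$ is homogeneous and the convex hull of its columns has
$v$ vertices, then
\[
\rank M_A(\beta)\le B_{d-2}\vol(A)+(B_d-B_{d-2})\,v
\]
for all $\beta$. The limit superior of
$\max_\beta\rank M_A(\beta)/\vol(A)$, over homogeneous matrices with $d$
rows and $\vol(A)\to\infty$, equals $B_{d-2}$.
\end{thm}

The same numbers control how rare large ranks are in parameter space.

\begin{thm}\label{t:codim}
Let $2\le r<d$. For every $A$, the parameters $\beta$ with
$\rank M_A(\beta)\ge B_r\vol(A)$ lie in a finite union of affine subspaces
of codimension $r+1$. On the other hand, for every $\kappa<B_r$ there is a
matrix $A$ such that $\rank M_A(\beta)>\kappa\vol(A)$ on a dense subset of
a linear subspace of codimension~$r$.
\end{thm}

Our method resembles, and takes its terminology from, the
\emph{sector partitions} of Helm and Miller
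\cite{HM}. They describe an infinite $\ZZ^d$-graded module by finitely
many data, using hyperplanes parallel to the facets of a cone to cut
$\ZZ^d$ into regions on which the module is constant. The holes of $Q$
can be arbitrarily complicated, so $\CC[Q]$ itself needs an unbounded
number of regions. Modulo the Euler operators, however, a single
hyperplane in each direction suffices, and its position is dictated by
the parameter.

\begin{defn}\label{d:sector}
Let $J\subseteq\ZZ^d$ be an \textbf{up-set}, meaning that
$J+\NN^d\subseteq J$. Let $\gamma\in\CC^d$ and
$E=\{i\mid\gamma_i\in\ZZ\}$.
\begin{enumerate}
\item The \textbf{sectors} of $\gamma$ are the sets
\[
S_T=\{u\in\ZZ^d\mid\text{for }i\in E,\ u_i>\gamma_i\text{ if and only if }i\in T\},
\]
indexed by the subsets $T\subseteq E$. They partition $\ZZ^d$.
\item A subset $T$ is \textbf{occupied} if $S_T$ meets $J$.
\item The number of inclusion-minimal occupied subsets is denoted by
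$\mu(J,\gamma)$.
\end{enumerate}
\end{defn}

Section~\ref{sec:coker} writes the rank as the dimension of a quotient of
the semigroup ring. Section~\ref{sec:sector} shows that the analogous
quotient for an up-set has dimension $\mu(J,\gamma)$. The minimal
occupied subsets form an antichain, which is where the numbers $B_e$ come
from. Section~\ref{sec:upper} divides the lattice points in the cone over
$A$ into $\vol(A)$ orthants and bounds the rank above by the sum of their
numbers $\mu$. Section~\ref{sec:lower} proves a lower bound of the same
kind and constructs matrices for which almost every antichain is as large
as possible. The three theorems are deduced in Section~\ref{sec:count}.

\subsection*{Historical context}

Gelfand, Kapranov, and Zelevinsky \cite{GKZ} and Adolphson \cite{Ado}
proved that the rank equals the volume when $\beta$ is generic or
$\CC[Q]$ is Cohen--Macaulay. Sturmfels and Takayama \cite{ST} found the
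first example of larger rank. Cattani, D'Andrea, and Dickenstein
\cite{CDD} showed that the rank is at most $\vol(A)+1$ for homogeneous
matrices with two rows. Matusevich, Miller, and Walther \cite{MMW}
located the rank-jumping parameters by means of the local cohomology of
$\CC[Q]$. Formulas for the rank were obtained by Saito \cite{Sai} for
simplices, by Okuyama \cite{Oku} for $d=3$, and by Berkesch \cite{Ber}
in general, the last through a spectral sequence.

As for the size of the jumps, Matusevich and Walther \cite{MW} showed
that rank minus volume is unbounded, and Fern\'andez-Fern\'andez
\cite{Fer} showed that their ratio can grow exponentially with $d$. The
closest work to ours is that of Berkesch and Fern\'andez-Fern\'andez
\cite{BF}. They proved that $d-1$ is the sharp bound on the ratio for
\emph{simple} parameters, where the jump is governed by a single face,
and that the ratio is at least $2$ only in codimension at least $3$.
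Thus the case $r=2$ of Theorem~\ref{t:codim} and the sharpness in
Theorem~\ref{t:main} for $d=3,4$ go back to them. Direct sums of their
examples give ratios near $4^{d/5}\approx1.32^d$. We know of no earlier
improvement of the general upper bound $4^d$.

Several of our tools are standard. The presentation in
Section~\ref{sec:coker} is the twisted de Rham description found in
\cite{Ado}. Degenerating along a regular triangulation is the method of
\cite{GKZ,SST}. The half-open decomposition of a cone is due to Stanley
\cite{Sta}, in a form used by K\"oppe and Verdoolaege \cite{KV}, and the
splitting of a simplicial semigroup ring into monomial ideals appears in
\cite{HS}. The series in Section~\ref{sec:lower} are $\Gamma$-series, and
our minimal occupied subsets correspond to the minimal negative supports
of \cite[Section~3.4]{SST}. Faces whose columns span a sublattice of
large index are a known source of rank jumps \cite{Ber,BF}.

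\subsection*{Conventions and notation}

We do not assume that $Q$ is pointed or saturated. Homogeneity is assumed
only where stated. The set $\NN$ contains $0$, and $|u|$ is the sum of the
entries of a vector $u$. For $Y\subseteq\ZZ^d$ and a field $\kk$, we write
$\kk\{Y\}$ for the vector space with basis the monomials whose exponents
lie in $Y$. Put $K=\CC(x_1,\dots,x_n)$ and $C=\RR_{\ge0}A$.

A \textbf{basis} is a subset $\sigma\subseteq\{1,\dots,n\}$ for which the
columns $a_j$, $j\in\sigma$, form a basis of $\RR^d$. These columns
generate a cone $C_\sigma$, a semigroup $\NN\sigma$, and a lattice
$\ZZ\sigma$. The \textbf{$\sigma$-coordinates} of a vector are its
coefficients with respect to them.

Sperner's theorem \cite{Spe} says that an antichain of subsets of an
$e$-element set has at most $B_e$ members. We also use the inequalities
$B_{e-1}\le B_e\le2B_{e-1}$.

\section{Rank as the dimension of a cokernel}\label{sec:coker}

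For each linear functional $\ell$ on $\CC^d$, define a $K$-linear
operator on $K\{Q\}$ by
\begin{equation}\label{eq:D}
\DD_\ell\,t^\alpha=\ell(\alpha-\beta)\,t^\alpha+
\sum_{j=1}^n\ell(a_j)\,x_j\,t^{\alpha+a_j}.
\end{equation}
It depends linearly on $\ell$. By the \textbf{cokernel} of a family of
operators we mean the quotient by the sum of their images.

\begin{lemma}\label{l:coker}
The rank of $M_A(\beta)$ is the dimension over $K$ of the cokernel of the
operators $\DD_\ell$.
\end{lemma}

\begin{proof}
The monomials $\partial^v$ are a basis of $D$ as a left $\CC[x]$-module.
Hence $\partial^v\mapsto t^{Av}$ identifies the quotient of $D$ by the
left ideal of the binomials $\partial^u-\partial^v$ with
$\CC[x]\otimes\CC\{Q\}$. The left ideal generated by the Euler operators
is spanned over $\CC[x]$ by the elements
\[
\partial^v\Big(\sum_j\ell(a_j)x_j\partial_j-\ell(\beta)\Big)
=\Big(\ell(Av-\beta)+\sum_j\ell(a_j)x_j\partial_j\Big)\partial^v,
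\]
and this element maps to $\DD_\ell t^{Av}$. Now tensor with $K$.
\end{proof}

For a basis $\sigma$, let $\DD_\ell^\sigma$ be the operator obtained from
\eqref{eq:D} by keeping only the terms of the sum with $j\in\sigma$. Both
of our bounds compare $\DD_\ell$ with these simpler operators.

\section{Sector partitions of up-sets}\label{sec:sector}

In this section $\kk$ is any field containing $\CC$. Given $J$ and
$\gamma$ as in Definition~\ref{d:sector}, let $W(J,\gamma)$ be the
quotient of $\kk\{J\}$ by the span of the elements
\begin{equation}\label{eq:rel}
(u_i-\gamma_i)\,y^u+y^{u+e_i},\qquad u\in J,\quad1\le i\le d.
\end{equation}
When $J\subseteq\NN^d$ we also need a finite version. Let
$W_N(J,\gamma)$ be the span of the $y^u$ with $u\in J$ and $|u|\le N$,
modulo those elements \eqref{eq:rel} that have $|u|\le N-1$.

\begin{prop}\label{p:sector}
The space $W(J,\gamma)$ has dimension $\mu(J,\gamma)$. If
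$J\subseteq\NN^d$, then so does $W_N(J,\gamma)$ for all sufficiently
large $N$.
\end{prop}

\begin{proof}
Choose functions $c_i\colon\ZZ\to\CC\setminus\{0\}$ with
\[
c_i(m+1)=\begin{cases}(\gamma_i-m)\,c_i(m)&\text{if }m\ne\gamma_i,\\
c_i(m)&\text{if }m=\gamma_i,\end{cases}
\]
and put $z_u=y^u/\prod_ic_i(u_i)$. The relation \eqref{eq:rel} becomes
\[
z_{u+e_i}=z_u\ \text{ if }u_i\ne\gamma_i,\qquad\qquad
z_{u+e_i}=0\ \text{ if }u_i=\gamma_i.
\]
The first case occurs exactly when $u$ and $u+e_i$ lie in the same
sector. In the second case $u\in S_{T\setminus\{i\}}$ and $u+e_i\in S_T$
for some $T$ containing $i$.

Each sector is a product of intervals. If $u,u'\in J\cap S_T$, then their
componentwise maximum lies in $J\cap S_T$, and so does every increasing
lattice path from $u$ or $u'$ to that maximum. The relations of the first
kind therefore identify all $z_u$ with $u\in J\cap S_T$. They leave one
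basis vector for each occupied $T$.

That basis vector is killed by a relation of the second kind precisely
when $T\setminus\{i\}$ is occupied for some $i\in T$. Indeed, the
$i^{\rm th}$ coordinate of any point of $J\cap S_{T\setminus\{i\}}$ can be
raised to $\gamma_i$ without leaving this set. Since $J$ is an up-set,
every subset of $E$ containing an occupied subset is occupied. Hence the
surviving basis vectors correspond to the minimal occupied subsets.

Now suppose $J\subseteq\NN^d$. By Dickson's lemma, each $J\cap S_T$ has
finitely many minimal elements. Take $N$ larger than $|u|$ for every
componentwise maximum $u$ of two of them. Take it also large enough that
$W_N$ includes one killing relation for each occupied $T$ that is not
minimal. Any $u\in J\cap S_T$ with $|u|\le N$ is reached from a minimal
element of $J\cap S_T$ by an increasing path. The argument above then
applies to $W_N$.
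\end{proof}

\begin{cor}\label{c:sperner}
Suppose that $J\subseteq\NN^d$ and that the minimal elements of $J$ have
all coordinates at most $g$. Let $e$ be the number of indices $i$ with
$\gamma_i\in\NN$ and $\gamma_i<g$. Then $\mu(J,\gamma)\le B_e$. In
particular $\mu(\NN^d,\gamma)\le1$.
\end{cor}

\begin{proof}
An index $i\in E$ with $\gamma_i<0$ belongs to every occupied subset. An
index $i\in E$ with $\gamma_i\ge g$ belongs to no minimal one, because
lowering the $i^{\rm th}$ coordinate of a point of $J$ to $\gamma_i$ does
not leave $J$. So the minimal occupied subsets differ only in the
remaining $e$ indices, where they form an antichain. Apply Sperner's
theorem.
\end{proof}

We transfer this to $Q$ as follows. Fix a basis $\sigma$ and a point
$b\in\ZZ^d$. Let $O$ be either the \textbf{orthant} $b+\NN\sigma$ or the
\textbf{coset} $b+\ZZ\sigma$. Define
\[
J_O=\Big\{u\in\ZZ^\sigma\ \Big|\ b+\sum_{j\in\sigma}u_ja_j\in Q\cap O\Big\},
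\]
which is an up-set. Let $\gamma_O$ be the vector of $\sigma$-coordinates
of $\beta-b$, and put $\mu(O)=\mu(J_O,\gamma_O)$.

\begin{lemma}\label{l:transfer}
Let the $x_j$, for $j\in\sigma$, be nonzero elements of $\kk$. The
operators $\DD^\sigma_\ell$ preserve $\kk\{Q\cap O\}$. In the basis
$y^u=x^ut^{\,b+\sum u_ja_j}$, and with $\ell$ running over the
$\sigma$-coordinate functionals, they send $y^u$ to the elements
\eqref{eq:rel} for $(J_O,\gamma_O)$.
\end{lemma}

\begin{proof}
The $i^{\rm th}$ coordinate functional takes the value $u_i-\gamma_i$ on
$b+\sum u_ja_j-\beta$. It is $1$ on $a_i$ and $0$ on the other columns in
$\sigma$.
\end{proof}

\section{Upper bounds from triangulations}\label{sec:upper}

The goal here is Theorem~\ref{t:upper}, which bounds the rank by a sum
over $\vol(A)$ orthants. We first construct the orthants.

For generic $w\in\RR^n_{>0}$, each vertex of the polyhedron
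\[
\{\ell\in(\RR^d)^*\mid\ell(a_j)\le w_j\text{ for all }j\}
\]
satisfies exactly $d$ of the inequalities with equality, and these $d$
indices form a basis. Let $\TT$ be the set of bases so obtained, and let
$\psi_\sigma$ be the vertex belonging to $\sigma\in\TT$. The cones
$C_\sigma$ are the maximal cones of the normal fan, so they triangulate
$C$. The function $\psi=\max_{\sigma\in\TT}\psi_\sigma$ on $C$ satisfies
\begin{equation}\label{eq:psi}
\psi(\alpha)=\psi_\sigma(\alpha)\iff\alpha\in C_\sigma .
\end{equation}
Write $\nu_\sigma$ for the sum of the $\sigma$-coordinates.

\begin{lemma}\label{l:triang}
The vector $w$ can be chosen so that, for every $\sigma\in\TT$,
\begin{enumerate}
\item $P\cap C_\sigma=\{\alpha\in C_\sigma\mid\nu_\sigma(\alpha)\le1\}$, and
\item the columns in $\sigma$ are vertices of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select one column for each nonzero vertex of $P$. Take
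$w_j=1+\varepsilon\eta_j$, where $\eta$ is generic, with $\eta_j$ near $0$
for the selected columns and near $1$ for the others. For a fixed basis
$\sigma$, the functional with values $w_j$ on $\sigma$ tends to
$\nu_\sigma$ as $\varepsilon\to0$. There are finitely many bases, so for
small $\varepsilon>0$ every $\sigma\in\TT$ has $\nu_\sigma(a_j)\le1$ for
all $j$. This gives~(1).

The columns in $\sigma$ thus lie on a face of $P$ that misses the origin,
so each is a convex combination of selected columns. If one of them,
$a_j$, were not selected, this would force $\psi_\sigma(a_j)<w_j$,
contrary to $j\in\sigma$.
\end{proof}

Fix such a $w$. Choose a generic point $z$ in the interior of $C$, so that
the numbers $\psi_\sigma(z)$ are distinct and no $\sigma$-coordinate
$z^\sigma_j$ of $z$ vanishes. Order $\TT$ by decreasing $\psi_\sigma(z)$.
Let $H_\sigma$ be the set of points of $C$ for which $C_\sigma$ is the
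first cone containing them.

\begin{lemma}\label{l:orthants}
The set $H_\sigma\cap\ZZ^d$ is a disjoint union of $[\ZZ^d:\ZZ\sigma]$
orthants $b+\NN\sigma$. Their apexes are the lattice points
$b=\sum_{j\in\sigma}\lambda_ja_j$ with
\[
0\le\lambda_j<1\ \text{ if }z^\sigma_j>0,\qquad
0<\lambda_j\le1\ \text{ if }z^\sigma_j<0.
\]
Altogether, these orthants form a partition $\OO$ of $C\cap\ZZ^d$ into
$\vol(A)$ parts.
\end{lemma}

\begin{proof}
Let $\alpha\in C$. By \eqref{eq:psi}, for small $\varepsilon>0$ the number
$\psi_\sigma(\alpha)+\varepsilon\psi_\sigma(z)$ is maximized only by the
first $\sigma$ with $\alpha\in C_\sigma$. Hence $\alpha\in H_\sigma$ if
and only if $\alpha+\varepsilon z\in C_\sigma$ for all small
$\varepsilon>0$. This says that the $j^{\rm th}$ $\sigma$-coordinate of
$\alpha$ is nonnegative when $z^\sigma_j>0$ and positive when
$z^\sigma_j<0$. The description of the orthants follows. By
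Lemma~\ref{l:triang}(1), the simplices $\conv(0,a_j\mid j\in\sigma)$
triangulate $P$, so the indices $[\ZZ^d:\ZZ\sigma]$ add up to $\vol(A)$.
\end{proof}

For $\alpha\in C$ and $1\le j\le n$, set
$\delta(\alpha,j)=\psi(\alpha)+w_j-\psi(\alpha+a_j)$.

\begin{lemma}\label{l:delta}
Always $\delta(\alpha,j)\ge0$. Suppose that $\alpha\in H_\sigma$.
\begin{enumerate}
\item If $j\in\sigma$, then $\delta(\alpha,j)=0$ and
$\alpha+a_j\in H_\sigma$.
\item If $j\notin\sigma$ and $\delta(\alpha,j)=0$, then
$\alpha+a_j\in H_\tau$ for some $\tau$ later than $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha+a_j\in C_\tau$, then
\[
\delta(\alpha,j)=\big(\psi(\alpha)-\psi_\tau(\alpha)\big)
+\big(w_j-\psi_\tau(a_j)\big).
\]
Both summands are nonnegative, and both vanish exactly when
$\alpha\in C_\tau$ and $j\in\tau$. Taking $\tau=\sigma$ gives
$\delta(\alpha,j)=0$ in~(1), and the description of $H_\sigma$ in the
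previous proof gives the rest of~(1). For~(2), take $\tau$ with
$\alpha+a_j\in H_\tau$. Then $\alpha\in C_\tau$, so $\tau$ is not earlier
than $\sigma$. Also $j\in\tau$, so $\tau\ne\sigma$.
\end{proof}

\begin{thm}\label{t:upper}
For every $\beta\in\CC^d$,
\[
\rank M_A(\beta)\le\sum_{O\in\OO}\mu(O).
\]
\end{thm}

\begin{proof}
For an integer $N\ge1$ let $Q_N=Q\cap NP$, a finite set. By convexity,
$Q_{N-1}+a_j\subseteq Q_N$. Letting $\ell$ run over a basis of
functionals, the operators $\DD_\ell$ define a finite matrix
\[
\Phi_N\colon K\{Q_{N-1}\}^{d}\longrightarrow K\{Q_N\}
\]
with entries in $\CC[x]$. The cokernel in Lemma~\ref{l:coker} is the
direct limit of the cokernels of the $\Phi_N$. Any finite linearly
independent set in the limit lifts to a linearly independent set for all
large $N$. It is therefore enough to bound the dimension of the cokernel
of $\Phi_N$ by $\sum_O\mu(O)$ for large $N$.

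Specializing $x$ cannot raise the rank of a finite matrix. Substitute
$x_j=s^{w_j}$ for a real number $s>0$, and use the basis
$\theta^\alpha=s^{\psi(\alpha)}t^\alpha$ in both source and target. Then
\[
\DD_\ell\,\theta^\alpha=\ell(\alpha-\beta)\,\theta^\alpha+
\sum_{j=1}^n\ell(a_j)\,s^{\delta(\alpha,j)}\,\theta^{\alpha+a_j}.
\]
By Lemma~\ref{l:delta}, this matrix has a limit $\Phi_N^0$ as $s\to0$, in
which only the terms with $\delta(\alpha,j)=0$ remain in the sum. Passing
to the limit cannot raise the rank either.

Group the rows and columns of $\Phi_N^0$ according to the set $H_\sigma$
containing $\alpha$. Lemma~\ref{l:delta} says that $\Phi^0_N$ is block
triangular, and that the diagonal block for $\sigma$ is given by the
operators $\DD_\ell^\sigma$ with all $x_j=1$. The rank of a block
triangular matrix is at least the sum of the ranks of its diagonal
blocks. So the dimension of the cokernel of $\Phi_N$ is at most the sum
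of those of the diagonal blocks.

The block for $\sigma$ is a direct sum over the orthants
$O=b+\NN\sigma$ in $H_\sigma$. By Lemma~\ref{l:triang}(1), a point
$b+\sum u_ja_j$ of $O$ lies in $NP$ if and only if
$|u|\le N'$, where $N'=\lfloor N-\nu_\sigma(b)\rfloor$. It lies in
$(N-1)P$ if and only if $|u|\le N'-1$. By Lemma~\ref{l:transfer}, the
summand for $O$ has cokernel $W_{N'}(J_O,\gamma_O)$. For large $N$ this
has dimension $\mu(O)$, by Proposition~\ref{p:sector}.
\end{proof}

\begin{remark}
The truncation is what makes the degeneration yield an \emph{upper}
bound. In \cite{SST} that role is played by regular holonomicity, which
requires $A$ to be homogeneous.
\end{remark}

\section{Lower bounds from formal series}\label{sec:lower}

For lower bounds a single basis suffices, and it need not belong to
$\TT$.

\begin{thm}\label{t:lower}
For every basis $\sigma$ and every $\beta\in\CC^d$,
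\[
\rank M_A(\beta)\ge\sum_{O\in\ZZ^d/\ZZ\sigma}\mu(O).
\]
\end{thm}

\begin{proof}
Let $\kk=\CC(x_j\mid j\in\sigma)$, and let $\Lambda$ be the ring of formal
power series over $\kk$ in the remaining variables. The fraction field
$L$ of $\Lambda$ contains $K$. Consider the functions
$g\colon Q\to\kk$ satisfying
\begin{equation}\label{eq:g}
\ell(\alpha-\beta)\,g(\alpha)+\sum_{j\in\sigma}\ell(a_j)\,x_j\,g(\alpha+a_j)=0
\end{equation}
for all $\alpha\in Q$ and all $\ell$. They form the dual of the cokernel
of the $\DD^\sigma_\ell$ on $\kk\{Q\}$. By Lemma~\ref{l:transfer} and
Proposition~\ref{p:sector}, this space has dimension $s=\sum_O\mu(O)$.

Given such a $g$, define a $K$-linear map $\lambda_g\colon K\{Q\}\to L$ by
\[
\lambda_g(t^\alpha)=\sum_m\frac{x^m}{m!}\,g(\alpha+Am),
\]
where $m$ runs over the vectors in $\NN^n$ that vanish on $\sigma$.
Shifting the index of summation gives
\[
\sum_{j\notin\sigma}\ell(a_j)\,x_j\,\lambda_g(t^{\alpha+a_j})
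=\sum_m\frac{x^m}{m!}\,\ell(Am)\,g(\alpha+Am).
\]
Hence the coefficient of $x^m/m!$ in $\lambda_g(\DD_\ell t^\alpha)$ is the
left side of \eqref{eq:g} at the point $\alpha+Am\in Q$, which is zero.
So $\lambda_g$ factors through the cokernel in Lemma~\ref{l:coker}.

Choose a basis $g_1,\dots,g_s$ of the solutions of \eqref{eq:g}, and
points $\alpha_1,\dots,\alpha_s\in Q$ with $\det(g_i(\alpha_k))\ne0$. This
determinant is the constant term of
$\det(\lambda_{g_i}(t^{\alpha_k}))\in\Lambda$. Therefore the monomials
$t^{\alpha_k}$ are linearly independent over $K$ in the cokernel.
\end{proof}

When $P$ is a simplex with a vertex at the origin, $\TT$ has one element
and the two bounds coincide. For homogeneous $A$, compare the formula in
\cite{Sai}.

\begin{example}
Let $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$
and $\beta=(1,2)$. The four orthants have apexes $(0,0)$, $(1,1)$,
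$(1,2)$, and $(1,3)$. The only lattice point of $C$ missing from $Q$ is
$(1,2)$, so three orthants have $\mu=1$. The remaining one has
$J=\NN^2\setminus\{0\}$ and $\gamma=0$, and both singletons are minimal
occupied subsets. The rank is $5$, as found in \cite{ST}.
\end{example}

We now construct matrices for which nearly every coset carries the middle
layer of a Boolean lattice. Fix $2\le r<d$ and put $k=\lfloor r/2\rfloor$.
Choose distinct primes $p_S$, one for each $(k-1)$-element subset
$S\subseteq\{1,\dots,r\}$, and set
\[
q=\prod_Sp_S,\qquad g_i=\prod_{S\ni i}p_S\quad(1\le i\le r).
\]
For $T\subseteq\{1,\dots,r\}$, the greatest common divisor of $q$ and the
$g_i$ with $i\in T$ is $\prod_{S\supseteq T}p_S$. Therefore
\begin{equation}\label{eq:gcd}
\gcd(q,\ g_i\mid i\in T)=1\iff|T|\ge k.
\end{equation}
Number the coordinates of $\ZZ^d$ from $0$ to $d-1$. For an integer
$M\ge2$, let $A$ have the columns
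\begin{equation}\label{eq:A}
qe_0,\qquad qMe_0,\qquad e_i\ \ (1\le i\le d-1),\qquad
e_i+g_ie_0\ \ (1\le i\le r).
\end{equation}
They generate $\ZZ^d$ by \eqref{eq:gcd}. Let $A^h$ be the homogeneous
matrix with $d+1$ rows whose columns are $(1,0)$ and the $(1,a_j)$.

\begin{prop}\label{p:example}
Suppose that $\beta_1=\dots=\beta_r=0$ and that no other coordinate of
$\beta$ is an integer. The matrix \eqref{eq:A} has $\vol(A)\ge qM$ and
\[
\frac{\rank M_A(\beta)}{\vol(A)}\ \ge\
B_r\cdot\frac{M}{M+r}\cdot\prod_S\Big(1-\frac1{p_S}\Big).
\]
The same inequalities hold for $A^h$, with parameter $(\beta_*,\beta)$ for
a suitable $\beta_*\in\CC$.
\end{prop}

\begin{proof}
Let $\sigma$ consist of $qMe_0,e_1,\dots,e_{d-1}$. These columns and the
origin span a simplex of normalized volume $qM$ inside $P$. In the other
direction, $P$ lies in the convex hull of $d$ segments parallel to $e_0$:
one of length $qM$ starting at $0$, one of length $q$ starting at $e_i$
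for each $1\le i\le r$, and one of length $0$ at each remaining $e_i$.
This polytope lies over a standard simplex of dimension $d-1$, and the
length of its fibers is an affine function. Its normalized volume is
therefore the sum of the $d$ lengths. Thus $\vol(A)\le q(M+r)$.

The cosets of $\ZZ\sigma$ are the sets
$O_c=\{\alpha\mid\alpha_0\equiv c\bmod qM\}$, with base points $ce_0$. For
each of them
\[
\gamma=\Big(\frac{\beta_0-c}{qM},\beta_1,\dots,\beta_{d-1}\Big),
\qquad E=\{1,\dots,r\}.
\]
A subset $T\subseteq E$ is occupied if and only if some
$\alpha\in Q\cap O_c$ has $\alpha_i>0$ for $i\in T$ and $\alpha_i=0$ for
$i\in E\setminus T$.

Assume that $c$ is prime to $q$. If $T$ is occupied, then $\alpha_0$ is an
integer combination of $q$ and the $g_i$ with $i\in T$. Since
$\alpha_0\equiv c\bmod q$, \eqref{eq:gcd} forces $|T|\ge k$. Conversely,
if $|T|\ge k$, then \eqref{eq:gcd} provides positive integers $m_0$ and
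$m_i$ with
\[
m_0q+\sum_{i\in T}m_ig_i\equiv c\pmod{qM}.
\]
The point $m_0qe_0+\sum_{i\in T}m_i(e_i+g_ie_0)$ then shows that $T$ is
occupied. So $\mu(O_c)=\binom rk=B_r$. There are $qM\prod_S(1-1/p_S)$ such
classes $c$, and Theorem~\ref{t:lower} gives the inequality.

For $A^h$, note that $\vol(A^h)=\vol(A)$. Use the basis formed by $(1,0)$
and the lifts of the columns in $\sigma$. Forgetting the new coordinate
maps $\NN A^h$ onto $Q$, matches the cosets bijectively, and preserves the
coordinates along $\sigma$. For all but countably many $\beta_*$, the
coordinate of $\gamma$ along $(1,0)$ is not an integer for any coset. Then
$E$ and the occupied subsets are the same as before.
\end{proof}

\begin{example}
Take $d=5$ and $r=4$, with primes $11,13,17,19$ and $M=36$. Then
$q=46189$ and
\[
A=\begin{pmatrix}
q&36q&0&11&0&13&0&17&0&19\\
0&0&1&1&0&0&0&0&0&0\\
0&0&0&0&1&1&0&0&0&0\\
0&0&0&0&0&0&1&1&0&0\\
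0&0&0&0&0&0&0&0&1&1
\end{pmatrix}.
\]
At $\beta=(\frac12,0,0,0,0)$ the ratio of rank to volume is at least
$6\cdot\frac{36}{40}\cdot\frac{34560}{46189}>4.04$. This already exceeds
the bound $d-1$ that holds for simple parameters \cite{BF}.
\end{example}

\section{Counting sectors}\label{sec:count}

By Corollary~\ref{c:sperner}, every orthant $O\in\OO$ has
$\mu(O)\le B_d$, so Theorem~\ref{t:upper} already gives
$\rank M_A(\beta)\le B_d\vol(A)$. To reach the sharp constants we show
that few orthants can have many coordinates of $\gamma_O$ in $\NN$. Call
an orthant \textbf{full} if it is contained in $Q$. Such an orthant has
$\mu\le1$.

\begin{lemma}\label{l:full}
The partition $\OO$ contains a full orthant. If $\vol(A)\ge2$, it contains
at least two.
\end{lemma}

\begin{proof}
An orthant is full when its apex lies in $Q$. For each $\sigma\in\TT$, the
sum of the columns $a_j$ with $j\in\sigma$ and $z^\sigma_j<0$ is such an
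apex. This settles the lemma unless $\TT=\{\sigma\}$ and
$\ZZ\sigma\ne\ZZ^d$. In that case all $z_j^\sigma$ are positive, and some
column $a$ lies outside $\ZZ\sigma$. Since $a\in P$, its
$\sigma$-coordinates are nonnegative with sum at most $1$. None of them
equals $1$, because $a\notin\ZZ\sigma$. So $a$ is the apex of a second
full orthant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
All $d$ coordinates of $\gamma_O$ lie in $\NN$ exactly when $\beta\in O$.
The orthants are disjoint, so this happens at most once. Every other
orthant has $\mu\le B_{d-1}$ by Corollary~\ref{c:sperner}. If
$\vol(A)\le2$, then all orthants are full and the rank is at most
$\vol(A)<B_{d-1}\vol(A)$. Otherwise, Theorem~\ref{t:upper} and
Lemma~\ref{l:full} give
\begin{equation}\label{eq:final}
\rank M_A(\beta)\le2+B_d+(\vol(A)-3)\,B_{d-1}.
\end{equation}
It remains to check that $2+B_d<3B_{d-1}$. For $d=3$ this reads $5<6$. For
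$d\ge4$ it follows from $B_d\le2B_{d-1}$ and $B_{d-1}\ge3$.

For sharpness, apply Proposition~\ref{p:example} with $r=d-1$, and let $M$
and the primes tend to infinity. The matrices \eqref{eq:A} then have
nonnegative entries and $2d$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homog}]
Let $\deg$ be the functional equal to $1$ on all columns. It takes integer
values on $\ZZ^d$. Call an orthant $O=b+\NN\sigma$ \emph{heavy at $a_j$},
for $j\in\sigma$, if all coordinates of $\gamma_O$ except possibly the
$j^{\rm th}$ lie in $\NN$. The coordinates of $\gamma_O$ add up to
$\deg\beta-\deg b$, so the $j^{\rm th}$ is then congruent to $\deg\beta$
modulo $\ZZ$. Consequently
\[
\beta+(N-\deg\beta)\,a_j\in O
\]
for all large integers $N$. The left side does not depend on $O$, so at
most one orthant is heavy at a given vector $a_j$. By
Lemma~\ref{l:triang}(2), at most $v$ orthants are heavy at some vector.
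These have $\mu\le B_d$, and the others have $\mu\le B_{d-2}$.
Theorem~\ref{t:upper} now gives the inequality.

Andrews' theorem \cite{And} says that an $m$-dimensional lattice polytope
of volume $V$ has at most $c_mV^{(m-1)/(m+1)}$ vertices, where $c_m$
depends only on $m$. With $m=d-1$ it gives $v/\vol(A)\to0$, so the limit
superior is at most $B_{d-2}$. For $d\ge4$, equality follows from the
matrices $A^h$ of Proposition~\ref{p:example} with $d$ rows and $r=d-2$.
For $d=2,3$ we have $B_{d-2}=1$, and equality holds because the rank
equals the volume for generic parameters \cite{Ado}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:codim}]
The partition $\OO$ and the up-sets $J_O$ do not depend on $\beta$. Choose
$g$ bounding all coordinates of all minimal elements of the $J_O$. The
parameters for which some $\gamma_O$ has at least $r+1$ coordinates in
$\{0,\dots,g-1\}$ form a finite union of affine subspaces of codimension
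$r+1$. Off this union, every orthant has $\mu\le B_r$ by
Corollary~\ref{c:sperner}, and a full orthant has $\mu\le1<B_r$. So the
rank there is less than $B_r\vol(A)$. The second assertion is
Proposition~\ref{p:example}, with $M$ and the primes large.
\end{proof}

\begin{remark}
Inequality \eqref{eq:final} also holds for $d=2$, where it reads
$\rank M_A(\beta)\le\vol(A)+1$. For homogeneous matrices this is the bound
of \cite{CDD}.
\end{remark}

\begin{remark}
For $d\ge3$, Theorems~\ref{t:main} and~\ref{t:homog} place the supremum of
rank over volume, taken over \emph{all} homogeneous matrices, between
$B_{d-2}$ and $B_{d-1}$. These differ by a factor of at most $2$. We have
not determined its exact value. By Theorem~\ref{t:homog}, a ratio above
$B_{d-2}+\varepsilon$ can occur only for volumes bounded in terms of $d$
and $\varepsilon$.
\end{remark}

\end{document}
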